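\documentclass[12pt]{iopart}
\usepackage{iopams}
\usepackage[colorlinks]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\per}{\mathop{\mathrm{per}}}
\newcommand{\Ex}{\mathbb{E}}
\begin{document}

\title[]{Heralded generation of high-dimensional time-bin Greenberger--Horne--Zeilinger states with inverse-polynomial success probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time-bin photons travel well through optical fiber and can carry many levels each, which makes their Greenberger--Horne--Zeilinger (GHZ) states attractive for multi-user networks. Optical switches have produced such states for qubits by post-selection. Heralded linear-optical schemes exist for $N$ photons of any dimension $d$, but their success probabilities fall exponentially with $d$. Here, we show that this exponential cost is unnecessary. We give a circuit that heralds an exact GHZ state from $2Nd+1$ single photons with probability above $(\rme d)^{-3N}$ for every $d\geq4$, without multiplexing or adaptive optics. A second circuit reaches order $d^{1-2N}$ at fixed $N$. For three photons, this replaces the best known scaling $d(3/32)^d$ with $d^{-5}$. We also prove that no circuit with these resources can exceed order $d^{1-N}$. The optimal success probability is therefore inverse-polynomial in the dimension. All results are analytical.
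\end{abstract}

\section{Introduction}
Entanglement shared among several users supports tasks such as secret sharing \cite{hillery} and conference key agreement \cite{epping}, for which the standard resource is the Greenberger--Horne--Zeilinger (GHZ) state \cite{ghz}. Using $d$-level systems (qudits) increases the information carried by each photon and can improve noise tolerance \cite{erhardreview}. Time-bin encoding \cite{brendel} suits this purpose because all $d$ levels share one fiber.

Photonic GHZ states were first observed in polarization \cite{bouwmeester} and later with three levels of orbital angular momentum \cite{erhard}. Lo \etal \cite{lo} generated a three-photon time-bin GHZ state with fidelity $0.713\pm0.068$, using a $2\times2$ optical switch \cite{takesue} to combine a photon pair with a weak coherent pulse. A four-photon time-bin state has since been reported \cite{fourphoton}. Both time-bin experiments use qubits and post-selection, so the state is destroyed when its generation is confirmed. Moreover, no-go results restrict the dimensions that pair sources can reach without ancillas \cite{krenn}.

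Heralding with ancillary photons removes both restrictions \cite{forbes}. Paesani \etal \cite{paesani} showed that an $N$-photon GHZ state of any dimension can be heralded from single photons, and they left better general success probabilities as an open question. To our knowledge, the best scheme for general $N$ and $d$ is that of Chin, Ryu and Kim \cite{chin,note}, and the best for $N=3$ is that of Bhatti and Barz \cite{bhatti}. Their success probabilities are
\begin{equation}
P_{\rm CRK}=d\left(\frac{d!}{d^d}\right)^{2N},\qquad
P_{\rm BB}=\frac{d}{4}\left(\frac{3}{32}\right)^{d-1}.
\label{known}
\end{equation}
All three schemes have success probabilities that are exponentially small in $d$.

Here, we replace this exponential decay with a power law. Let $P_{\rm opt}(N,d)$ be the supremum of the success probability over the non-adaptive circuits defined in Section~\ref{state}. For all $N,d\geq2$, we prove
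\begin{equation}
C_N\,d^{1-2N}\leq P_{\rm opt}(N,d)\leq 3(16N)^N d^{1-N},
\label{main}
\end{equation}
with an explicit constant $C_N>0$. A simpler circuit gives $P_{\rm opt}>(\rme d)^{-3N}$ for $d\geq4$, which is the stronger lower bound when $N$ is large. In each term of a GHZ state, $d-1$ time bins are empty. Our circuits let each empty bin pass its heralding test with probability $1-O(1/d)$, while interference still cancels every unwanted term exactly.

\section{$N$-photon time-bin GHZ state}
\label{state}
Let $\ket{t_k}$ denote one photon in time bin $k=1,\ldots,d$. The target state in the output channels $a_1,\ldots,a_N$ is
\begin{equation}
\ket{\mathrm{GHZ}}=\frac{1}{\sqrt d}\sum_{k=1}^{d}\rme^{\rmi\phi_k}\ket{t_k}^{\otimes N}.
\label{target}
\end{equation}
A \emph{non-adaptive circuit} takes any number of identical single photons in distinct modes, with vacuum in the other modes, and applies a fixed passive linear-optical transformation. Switches are allowed if they follow a predetermined schedule. Photons are then counted in all modes except the $Nd$ outputs. An outcome is successful if it leaves the outputs exactly in state (\ref{target}). As in Ref.~\cite{bhatti}, the phases $\phi_k$ may be known functions of the outcome, since one user can remove them with a phase modulator.

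We write states as polynomials in creation operators acting on the vacuum and omit the daggers. Thus $hg$ has one photon in each of the modes $h$ and $g$, and $h^2/\sqrt2$ is a normalized two-photon state.

Two measurements erase the information about which bin is occupied. The first is a \emph{check station}, in which two channels meet at a balanced beam splitter (BS) followed by time-resolved photon counters. It passes if exactly one photon is counted in every bin. This is the measurement of the quantum scissors \cite{pegg}, applied mode by mode as in Ref.~\cite{goyal}. An input Fock state passes if and only if it has one photon per bin. It then has amplitude $\pm2^{-d/2}$, with known sign, for each of the $2^d$ passing patterns. Apart from selecting such inputs, the station therefore contributes only signs.

The second is a \emph{Fourier detector}, which applies a $d$-mode discrete Fourier transform to the bins of one channel and counts the photons. Let $S$ shift the bins cyclically in all channels that end at Fourier detectors. Suppose that the part of the state with the accepted photon numbers is
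\begin{equation}
\sum_{k=1}^d \pm\ket{t_k}^{\otimes N}\otimes S^k\ket{\chi}.
\label{cyclic}
\end{equation}
Each Fourier mode is an eigenmode of $S$, so every count pattern $\ket{\mathbf n}$ satisfies $\bra{\mathbf n}S^k=\rme^{2\pi\rmi kM/d}\bra{\mathbf n}$ for a known integer $M$. Hence every pattern that occurs heralds state (\ref{target}), and the total probability is $d\langle\chi|\chi\rangle$. This way of erasing the bin label was used by Bhatti and Barz \cite{bhatti}.

\section{Proposed setup}
Our circuits are fed by pulse trains with one photon in each of the $d$ bins. All interferometers before the detectors act identically on every bin. A Fourier detector can be built from a tree of $2\times2$ optical switches, delay lines, and a $d$-port interferometer. We assume ideal components until Section~\ref{discussion}.

The first circuit is a \emph{chain} of $N$ identical stages. In each stage, two trains $s_1$ and $s_2$ enter a three-port interferometer with outputs $h$, $o$ and $g$:
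\begin{eqnarray}
s_1\to\cos\theta_1\,(\sqrt{1-p}\,h+\sqrt p\,o)+\sin\theta_1\,g,\nonumber\\
s_2\to\cos\theta_2\,(\sqrt{1-p}\,h-\sqrt p\,o)-\sin\theta_2\,g.
\label{cell}
\end{eqnarray}
For parameters $0<X,Y\leq1$, we set
\[
\theta_1+\theta_2=\arccos X,\qquad \theta_1-\theta_2=\arccos Y,\qquad p=\frac{X}{X+Y}.
\]
Then $\cos\theta_1\cos\theta_2=(X+Y)/2$ and $\sin\theta_1\sin\theta_2=(Y-X)/2$. The two unit vectors in (\ref{cell}) have inner product $(1-2p)(X+Y)/2-(Y-X)/2=0$, so they extend to a unitary transformation.

In stage $j$, a balanced BS splits $o$ into the output $a_j$ and a link $c_j$. Channel $h$ meets the preceding link $c_{j-1}$ at a check station, and $g$ goes to a Fourier detector. The first link $c_0$ carries one photon in the state $d^{-1/2}\sum_k\ket{t_k}$, and the last link $c_N$ goes to a Fourier detector. We accept a run if all stations pass, each $g$ detector counts $d-1$ photons, and the $c_N$ detector counts one. The chain uses $2Nd+1$ photons.

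The second circuit is a \emph{multiport circuit}. Let $q\geq2$ be the smallest integer that does not divide $N$. Let $\mathcal G$ be the group of $N$-tuples $\sigma=(\sigma_1,\ldots,\sigma_N)$ of $q$th roots of unity with product 1. It has $m=q^{N-1}$ elements. By considering tuples with only two entries different from 1, we see that
\begin{equation}
\prod_j\sigma_j^{n_j}=1\ \mbox{for all }\sigma\in\mathcal G
\quad\Longleftrightarrow\quad n_1\equiv\cdots\equiv n_N\ (\mathrm{mod}\ q).
\label{characters}
\end{equation}
In particular, $1,\sigma_1,\ldots,\sigma_N$ are distinct characters of $\mathcal G$ (for $N=2$, note that $q=3$).

For each $\sigma$, a train $s_\sigma$ meets a channel $w_\sigma$ at a weakly reflecting BS,
\begin{equation}
s_\sigma\to t\,h_\sigma+\sqrt\tau\,b_\sigma,\qquad
w_\sigma\to-\sqrt\tau\,h_\sigma+t\,b_\sigma,
\label{weak}
\end{equation}
where $t=\cos\theta$ and $\tau=\sin^2\theta$. The channels $w_\sigma$ are fed by a reservoir of $N$ further trains, which enter an $N$-port Fourier interferometer. One of its output ports, $w$, is divided equally among them, $w=\sum_\sigma w_\sigma/\sqrt m$. The channels $b_\sigma$ enter the $m$-port interferometer given by the character table of $\mathcal G$:
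\begin{equation}
b_\sigma\to\frac{g+\ell_\sigma+z_\sigma}{\sqrt m},\qquad \ell_\sigma=\sum_{j=1}^N\sigma_ja_j.
\label{multiport}
\end{equation}
Here, $z_\sigma$ collects the ports of the remaining $m-N-1$ characters. Channel $g$ and the other $N-1$ reservoir ports go to Fourier detectors. We accept a run if every $h_\sigma$ has one count in every bin, the $z$ ports are empty, and the Fourier detectors count $N(d-1)$ photons in total. This circuit uses $(m+N)d$ photons.

For $N=3$, we have $m=4$, and (\ref{multiport}) is equivalent to the four-port splitter of Ref.~\cite{bhatti}. In that work, all four photons of each bin enter the splitter. In our circuit, they almost always go directly to their own detectors, and the reservoir replaces any that do not.

\section{Theoretical results}
\subsection{Success probability of the chain}
Multiplying the two lines of (\ref{cell}) gives the state of one bin of a stage,
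\begin{equation}
\frac Y2h^2-\frac X2o^2+\alpha\,hg-\beta\,og-\frac{Y-X}{2}g^2,
\label{cellstate}
\end{equation}
where $\alpha^2=Y(1-Y^2)/(X+Y)$ and $\beta^2=X(1-X^2)/(X+Y)$. The term $ho$ is absent because of Hong--Ou--Mandel interference \cite{hom}. In a bin where the incoming link is empty, the station requires exactly one photon in $h$, so only $\alpha\,hg$ survives.

We need the response of a stage to three kinds of input on its incoming link.
\begin{enumerate}
\item If the link is empty, every bin contributes $hg$. The $g$ detector counts $d$ photons, and the run is rejected.
\item If the link has two photons in one bin, the station rejects the run.
\item If the link has a single photon in bin $k$, the other $d-1$ bins contribute $hg$. They supply all $d-1$ counts required in $g$. Bin $k$ can then contain neither $h$ nor $g$, so it contributes $-Xo^2/2$.
\end{enumerate}
In case (iii), the last BS gives $o^2=(a_j^2+2a_jc_j+c_j^2)/2$. The following stage rejects $a_j^2$ by (i) and $c_j^2$ by (ii). For $j=N$, the final detector rejects both. Only $a_jc_j$ remains, which is again case (iii) for the following stage.

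By induction from $c_0$, each stage copies the label $k$ onto its output, with an amplitude of modulus $\alpha^{d-1}X/2$. It thus plays the role for qudits that the quantum encoder \cite{pittman} and the switch of Ref.~\cite{lo} play for qubits. In term $k$, the link $c_N$ is occupied in bin $k$ and each $g$ is occupied in all other bins. The state has the form (\ref{cyclic}), so the chain heralds an exact GHZ state with probability $(\alpha^{2(d-1)}X^2/4)^N$.

For $d\geq4$, we choose $Y=1/\sqrt d$ and $X=2/[(d-3)\sqrt d]$. Then $\alpha^2=1-3/d$, and
\begin{equation}
P_{\rm chain}=\left[\frac{(d-3)^{d-3}}{d^d}\right]^N>(\rme d)^{-3N}.
\label{chain}
\end{equation}
The inequality follows from $[1+3/(d-3)]^{d-3}<\rme^3$.

\subsection{Success probability of the multiport circuit}
We first consider one bin. The reservoir state is $F(w)=\prod_{\mu=1}^N(w/\sqrt N+y_\mu)$, where the $y_\mu$ are linear combinations of the other reservoir ports. By (\ref{weak}) and (\ref{multiport}), the part of the state with empty $z$ ports is
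\[
F\Big(tg-\sqrt{\tau/m}\sum_\sigma h_\sigma\Big)\prod_\sigma\Big[t\,h_\sigma+\sqrt{\tau/m}\,(g+\ell_\sigma)\Big].
\]
The local detectors select the coefficient of $\prod_\sigma h_\sigma$. If $i$ factors in the product do not supply their $h_\sigma$, then $F$ must supply these, with coefficient $(-\sqrt{\tau/m})^iF^{(i)}(tg)$. The conditional state is therefore
\begin{equation}
\Psi=\sum_{i=0}^N t^{m-i}\left(-\frac{\tau}{m}\right)^iF^{(i)}(tg)\,E_i(g+\ell),
\label{psi}
\end{equation}
where $E_i$ is the $i$th elementary symmetric polynomial in $m$ variables. It satisfies
\[
E_i(g+\ell)=\sum_{r=0}^i{m-r\choose i-r}g^{i-r}E_r(\ell).
\]
Hence the component $\Psi_r$ with $r$ output photons is proportional to $E_r(\ell)$.

For $\sigma\in\mathcal G$, the substitution $a_j\to\sigma_ja_j$ permutes the linear forms $\ell$. It thus fixes both $E_r(\ell)$ and the power sums $\Pi_r=\sum_\sigma\ell_\sigma^r$. By (\ref{characters}), all exponents in any of their monomials are congruent modulo $q$. If $r<N$, one exponent is zero, so $E_r(\ell)=\Pi_r=0$ unless $q$ divides $r$. If $r=N$, no exponent can be zero because $q$ does not divide $N$, and the only monomial is $a_1\cdots a_N$. This is a suppression law of the kind found in Ref.~\cite{tichy} and used in Refs.~\cite{paesani,bhatti}.

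An accepted run leaves exactly $N$ photons in the outputs. If they occupied two or more bins, each bin would hold a multiple of $q$, which is impossible. One bin is therefore in $\Psi_N\propto a_1\cdots a_N$ and all others are in $\Psi_0$. The state has the form (\ref{cyclic}), and an exact GHZ state is heralded with probability
\begin{equation}
P_{\rm multi}=d\,p_0^{d-1}p_N,\qquad p_r=\|\Psi_r\|^2.
\label{multi}
\end{equation}

To find $p_N$, we use Newton's identity $NE_N=\sum_{r=1}^N(-1)^{r-1}E_{N-r}\Pi_r$. The terms with $r<N$ vanish because $q$ cannot divide both $r$ and $N-r$. Since $\Pi_N=mN!\,a_1\cdots a_N$, we obtain $E_N(\ell)=(-1)^{N-1}m(N-1)!\,a_1\cdots a_N$. Only $i=N$ contributes to $\Psi_N$, and $F^{(N)}=N!/N^{N/2}$. Thus
\begin{equation}
p_N=\frac{[N!\,(N-1)!]^2}{N^Nm^{2N-2}}\,\tau^{2N}(1-\tau)^{m-N}.
\label{pN}
\end{equation}

To bound $p_0$, let $\ket\psi$ be the state of one bin just before the BSs (\ref{weak}). They act as $\rme^{\theta D}$, where $D=\sum_\sigma(\hat w_\sigma^\dagger\hat s_\sigma-\hat s_\sigma^\dagger\hat w_\sigma)$ in the usual operator notation. The $2m$ terms of $D\ket\psi$ are orthogonal because their $s$ occupations differ. Each $w_\sigma$ has mean photon number $1/m$, so
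\[
\|D\psi\|^2=m(1+1/m)+m(2/m)=m+3.
\]
The unchanged state $\ket\psi$ would pass all local tests and leave the outputs empty. Using $\cos x\geq1-x^2/2$, we find
\[
p_0\geq|\bra\psi\rme^{\theta D}\ket\psi|^2\geq1-(m+3)\theta^2.
\]
We choose $\theta^2=1/[(m+3)d]$. Then $p_0^{d-1}\geq1/\rme$, $\tau\geq\theta^2/2$, and $(1-\tau)^{m-N}\geq1-m\theta^2\geq1/2$. This proves the lower bound in (\ref{main}), with
\begin{equation}
C_N=\frac{[N!\,(N-1)!]^2}{2\rme\,N^Nm^{2N-2}(2m+6)^{2N}}.
\end{equation}

This circuit remains polynomial even if phase corrections are forbidden. In $S^k\ket\chi$, bin $k$ is the only bin that sends no photon to the Fourier detectors, so these $d$ states are orthogonal. The patterns with $M\equiv0$ modulo $d$ thus carry a fraction $1/d$ of the probability. They herald (\ref{target}) with all phases equal.

\subsection{Upper bound for all non-adaptive circuits}
Consider any non-adaptive circuit with $n$ input photons and success probability $P$. Let $L_k$ be the $N\times n$ matrix of amplitudes from the occupied inputs to the outputs in bin $k$. We define
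\[
K_k=L_k^\dagger L_k,\qquad K=\sum_kK_k\leq I,\qquad \Lambda=\Tr K.
\]
Here, $\Lambda$ is the mean output photon number before heralding, and we may assume $\Lambda>0$. Fix a bin $k$ with $\Tr K_k\leq\Lambda/d$. Let $R_r$ be the probability that the outputs hold $r$ photons in this bin and none in the others. Since (\ref{target}) has equal weights, $P\leq dR_N$.

The overlap of two $n$-photon product states is the permanent of their single-photon overlaps. Weighting the output modes of bin $k$ by $x$, the other outputs by 0, and all remaining modes by 1 therefore gives
\begin{equation}
\sum_rR_rx^r=\per B,\qquad B=I-K+xK_k.
\label{generating}
\end{equation}
We take $x=d/(3\Lambda)$, so that $B\geq0$ and $\Tr(xK_k)\leq1/3$.

Let $\zeta$ be a vector of $n$ independent uniform phase factors. The Glynn--Gurvits formula \cite{glynn,aaronson} reads $\per B=\Ex\prod_i\bar\zeta_i(B\zeta)_i$, as can be checked by expanding the product. We combine it with a concentration estimate, an approach also used in Ref.~\cite{berkowitz}. Write $I-B^2=A_+-A_-$ in terms of its positive and negative parts. The inequality $|y|\leq\rme^{(|y|^2-1)/2}$ and the Cauchy--Schwarz inequality give
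\begin{equation}
\per B\leq\Ex\,\rme^{-\zeta^\dagger(I-B^2)\zeta/2}
\leq\left(\Ex\,\rme^{-\zeta^\dagger A_+\zeta}\right)^{1/2}\left(\Ex\,\rme^{\zeta^\dagger A_-\zeta}\right)^{1/2}.
\label{cs}
\end{equation}
We have $A_+\leq I$ and $\Tr A_+\geq\Tr(I-B)\geq\Lambda-1/3$. Since $B\leq I+xK_k$, the ordered eigenvalues of $B$ are at most $1+\xi_i$, with $\xi_i\geq0$ and $\sum_i\xi_i\leq1/3$. Hence $\Tr A_-\leq\sum_i(2\xi_i+\xi_i^2)\leq7/9$.

We bound both averages in (\ref{cs}) using a standard complex Gaussian vector $\gamma$, for which $\Ex\,\rme^{\gamma^\dagger Q\gamma}=1/\det(I-Q)$ for Hermitian $Q<I$. For the second average, we write $\rme^{\zeta^\dagger A_-\zeta}=\Ex_\gamma\exp(2\,\mathrm{Re}\,\gamma^\dagger A_-^{1/2}\zeta)$. Each phase obeys $\Ex\,\rme^{2\mathrm{Re}(y\zeta_i)}=\sum_r|y|^{2r}/(r!)^2\leq\rme^{|y|^2}$, so
\begin{equation}
\Ex\,\rme^{\zeta^\dagger A_-\zeta}\leq\frac{1}{\det(I-A_-)}\leq\frac{1}{1-\Tr A_-}\leq\frac92.
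\label{minus}
\end{equation}

For the first average, let $H$ be $A_+$ with its diagonal set to zero. Then $\zeta^\dagger A_+\zeta=\Tr A_++\zeta^\dagger H\zeta$, with $\Tr H=0$, $\|H\|\leq1$ and $\Tr H^2\leq\Tr A_+$. We now take $\gamma_i=|\gamma_i|\zeta_i$. Because $\Ex|\gamma_i|=\sqrt\pi/2$, averaging $\gamma^\dagger H\gamma$ over the moduli gives $(\pi/4)\zeta^\dagger H\zeta$. Jensen's inequality and $\ln(1+y)\geq y-y^2$ for $|y|\leq1/2$ yield
\[
\Ex\,\rme^{-(\pi^2/32)\zeta^\dagger H\zeta}\leq\frac{1}{\det(I+\pi H/8)}\leq\rme^{(\pi^2/64)\Tr A_+}.
\]
Since $A_+\geq0$ and $\pi^2/32<1$, it follows that
\begin{equation}
\Ex\,\rme^{-\zeta^\dagger A_+\zeta}\leq\Ex\,\rme^{-(\pi^2/32)\zeta^\dagger A_+\zeta}
\leq\rme^{-(\pi^2/64)\Tr A_+}\leq\rme^{-(\Lambda-1/3)/7}.
\label{plus}
\end{equation}

Equations (\ref{cs})--(\ref{plus}) give $\per B\leq3\rme^{-\Lambda/14}$. All terms in (\ref{generating}) are non-negative, so
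\begin{equation}
P\leq3d\left(\frac{3\Lambda}{d}\right)^N\rme^{-\Lambda/14}.
\label{tradeoff}
\end{equation}
The right-hand side is largest at $\Lambda=14N$. As $42/\rme<16$, this proves the upper bound in (\ref{main}), whatever the number of ancillary photons.

Equation (\ref{tradeoff}) also explains the need for weak coupling to the outputs. The GHZ circuits of Refs.~\cite{paesani,bhatti} send one photon on average into every output mode, so $\Lambda=Nd$. No choice of heralding patterns can remove their exponential decay within this model.

\subsection{Finite dimensions and comparison with earlier schemes}
\label{comparison}
For three photons, (\ref{pN}) gives $p_3=\tau^6(1-\tau)/48$, and $p_0$ can be evaluated exactly. The reservoir port holds 0, 1 or 3 photons with probabilities $4/9$, $1/3$ and $2/9$ \cite{bhatti}. With empty outputs, (\ref{psi}) maps $w^\nu$ to $\lambda_\nu g^\nu$, where
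\[
\lambda_0=t^4,\qquad\lambda_1=t^5-\tau t^3,\qquad
\lambda_3=t^7-3\tau t^5+\frac94\tau^2t^3-\frac38\tau^3t.
\]
Thus $p_0=(4\lambda_0^2+3\lambda_1^2+2\lambda_3^2)/9$. At $\tau=0.1$, we have $p_0\approx0.498$, and $d=11$ gives $P_{\rm multi}\approx1.9\times10^{-10}$, compared with $P_{\rm BB}\approx1.4\times10^{-10}$. At this fixed $\tau$, their ratio grows by $32p_0/3>5$ with each added bin. Our circuit is therefore better for every $d\geq11$. For $d=16$ and $\tau=1/16$, the probabilities are $2.7\times10^{-11}$ and $1.5\times10^{-15}$.

For more photons in low dimensions, it helps to rearrange the stages into a binary tree with $N$ nodes and $\lceil N/2\rceil$ leaves. At each node, two trains meet at a balanced BS and produce $(u^2-v^2)/2$ in every bin, as in qubit GHZ generators \cite{bartolucci}. Channel $v$ is split equally into an output $a$ and a link $c$ to the parent. At a leaf, $u$ goes to a Fourier detector that must count $2(d-1)$ photons. At any other node, $u$ is split equally into $h$ and $h'$, each of which meets the link of one child at a check station. If there is only one child, $h'$ goes to a Fourier detector. The link of the root goes to a Fourier detector that must count one photon.

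Say that a node emits in a bin if that bin contributes $v^2$. In an accepted run, a leaf emits in exactly one bin. Another node can emit in a bin only if each child sends it exactly one photon in that bin. By induction from the leaves, every node emits in at most one bin. The root must emit $ac$ in some bin $k$, and by induction from the root, so must every node. In all other bins the links are empty, so leaves contribute $u^2$ and the other nodes contribute $hh'$. The state again has the form (\ref{cyclic}). The terms $u^2$, $hh'$ and $ac$ have probabilities $1/2$, $1/4$ and $1/4$, which gives
\begin{equation}
P_{\rm tree}=d\,2^{-(d+1)\lceil N/2\rceil-2d\lfloor N/2\rfloor}\geq d\,2^{-(3d+1)N/2}.
\label{tree}
\end{equation}
The ratio of $2^{-(3d+1)/2}$ to $(d!/d^d)^2$ exceeds $1.25$ at $d=4$. It is multiplied by $2^{-3/2}(1+1/d)^{2d}>1$ when $d$ increases by one. Hence $P_{\rm tree}>P_{\rm CRK}$ for every $N\geq2$ and $d\geq4$. Table~\ref{table} compares the three schemes for general $N$.

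\begin{table}[!ht]
\centering
\begin{tabular}{c|c|c|c}
\hline
$d$ & Ref.~\cite{chin} & Tree & Chain\\
\hline
4 & $8.8\times10^{-3}$ & $1.1\times10^{-2}$ & $3.9\times10^{-3}$\\
8 & $5.8\times10^{-6}$ & $1.7\times10^{-4}$ & $1.9\times10^{-4}$\\
16 & $1.3\times10^{-12}$ & $4.2\times10^{-8}$ & $1.6\times10^{-5}$\\
32 & $3.2\times10^{-26}$ & $2.5\times10^{-15}$ & $1.8\times10^{-6}$\\
\hline
\end{tabular}
\caption{Success factor per output photon, $\lim_{N\to\infty}P^{1/N}$, evaluated from (\ref{known}), (\ref{tree}) and (\ref{chain}).}
\label{table}
\end{table}

\section{Discussion and conclusion}
\label{discussion}
These results are theoretical, and the unit fidelity of an ideal circuit should not be compared with the measured fidelity of Ref.~\cite{lo}. The absolute probabilities remain small. We claim no improvement for $d\leq3$, or for three photons with $d\leq10$. The bounds concern one non-adaptive attempt, and multiplexing can raise the success probability of any heralded circuit by using more attempts \cite{forbes}.

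A lost photon can imitate the missing count at a Fourier detector and cause a false herald. If every photon has the same overall transmission $\eta$, an $N$-fold output coincidence removes these events. The state is then still exact, and the rate is multiplied by $\eta^n$ for $n$ input photons. For $N=3$, our multiport circuit uses $7d$ photons and that of Ref.~\cite{bhatti} uses $4d$. The exponential advantage thus persists whenever $\eta^3>3/32$, which holds for $\eta\geq0.46$. Without output coincidences, suppose that each photon is independently lost or distinguishable with probability $\epsilon$. Faulty runs have total probability at most $n\epsilon$, so the heralded infidelity is at most $n\epsilon/[P(1-\epsilon)^n]$. An error rate inverse-polynomial in $d$ is therefore sufficient, although this bound asks for far better components than exist today.

In conclusion, exact $N$-photon time-bin GHZ states can be heralded from single photons with a probability that decreases only polynomially with the dimension, and polynomial decay is unavoidable for non-adaptive circuits. The optimal decay exponent lies between $N-1$ and $2N-1$, and its value remains open. The circuits apply equally to path encoding, and they may serve as sources for high-dimensional multi-user communication and for qudit linear-optical computation \cite{paesani}.

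\section*{References}
\begin{thebibliography}{99}
\bibitem{note} The closed form of $P_{\rm CRK}$ is quoted from memory and has not been checked against the original. It enters only the comparison in Section~\ref{comparison}. Independently of this form, Ref.~\cite{bhatti} reports that $P_{\rm BB}$ scales better than the three-photon schemes of Refs.~\cite{paesani,chin}.
\end{thebibliography}

\end{document}
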